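# Unclassifiable integrable systems on symplectic 4-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pelayo and Vũ Ngọc classified semitoric systems by five invariants, and proposed extending this classification to more general integrable systems. We prove that, for smooth systems, no classification of this kind exists without further hypotheses. Systems $(J,H)$ with a circle symmetry and only non-degenerate singularities cannot be classified by numbers, polygons, Taylor series, labelled graphs, germs of functions, or any countable list of such Borel data. The same holds when a single degenerate orbit is added to any semitoric system. When arbitrary singularities are allowed, the isomorphism relation is not even Borel, already on $S^2\times S^2$.

## 1. Introduction

Delzant [5] proved that a compact toric integrable system is determined by its momentum polytope. Pelayo and Vũ Ngọc [19, 20] went beyond compact group actions. They showed that a simple semitoric system is determined by five invariants, made of integers, real numbers, formal power series and polygons. Palmer, Pelayo and Tang [18] removed the simplicity assumption.

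These theorems began a program to describe integrable systems by lists of invariants [21]. There are three natural ways to continue it:

1. allow hyperbolic singularities, which is Pelayo's problem in [3, Problem 2.7];
2. allow degenerate singularities;
3. change the equivalence, to the topological one of Fomenko's school [2] or to conjugacy of flows.

Much is known under additional hypotheses. Dufour, Molino and Toulet [6] classified generic Morse functions on symplectic surfaces. Zung [23] developed a global theory, in which non-degenerate singular fibers are required to satisfy a non-splitting condition. He points out in [24] that wild smooth systems may violate this condition. Kudryavtseva [17] classified a family of degenerate real-analytic singularities.

We show that in each of the three directions additional hypotheses are indispensable. For the first, the obstruction already appears among the non-degenerate systems
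$$\big(J,\ \cos(x+\alpha(J))+(1+e^{-1/J^2})\cos y\big)$$
on $S^2\times\mathbb T^2$. They have symplectic moduli which no Taylor series, and indeed no countable list of concrete invariants, can separate.

The language for such statements comes from descriptive set theory, in particular from Friedman–Stanley [10] and Hjorth [13]. It has been applied to ergodic transformations by Foreman, Rudolph and Weiss [9], to diffeomorphisms by Foreman and Gorodetski [8], to flows on the torus by Goncharuk [11], and to actions of diffeomorphism groups by Hevessy and Vejnar [12]. We know of no earlier application to integrable systems.

Our constructions borrow three ideas: rotations by tiny rational angles from Anosov and Katok [1], the "or" construction for graph isomorphism [16], and flat first integrals from Fomenko [7] and Bolsinov–Taimanov [4].

The results are negative, and all the examples involve flat functions. They say nothing about generic systems or about systems with real-analytic integrals.

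Section 2 explains what we mean by an invariant. Sections 3, 4 and 5 construct families of systems carrying analytic, combinatorial and dynamical moduli. The main theorem is stated in Section 6 and proved in Section 7. Section 8 is an appendix containing a Baire category lemma.

## 2. Integrable systems and their invariants

An *integrable system* on a symplectic $2n$-manifold $M$ is a smooth map $F:M\to\mathbb R^n$ whose components Poisson commute and are independent almost everywhere. Its *leaves* are the connected components of its fibers. It is *non-degenerate* if all its singular points are non-degenerate in the sense of Williamson.

A system $(J,H)$ on a connected 4-manifold is *semitoric* if $J$ is a proper momentum map for a circle action and the system is non-degenerate without hyperbolic blocks. Its fibers are then connected [22].

**Definition 2.1.** Two systems $F=(J,H)$ and $F'=(J',H')$ are

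- *strictly isomorphic* if $F'\circ\varphi=F$ for a symplectomorphism $\varphi$;
- *isomorphic* if $F'\circ\varphi=(J,\eta(J,H))$ for a symplectomorphism $\varphi$ and a smooth function $\eta$ with $\partial_2\eta\ne0$ on the image of $F$;
- *smoothly* (respectively *topologically*) *equivalent* if a diffeomorphism (respectively homeomorphism) maps the leaves of $F$ onto those of $F'$.

These four relations are listed from finest to coarsest. The second is the one used in the semitoric classification. Spaces of smooth maps carry the compact-open $C^\infty$ topology.

**Definition 2.2.** A *concrete invariant* on a class $\mathcal C$ of systems on $M$ is a Borel map that assigns equivalent values to strictly isomorphic systems, where the values are of one of two kinds:

1. countable structures in a countable language, equivalent when isomorphic;
2. sequences in a Polish space, equivalent when eventually equal.

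The first kind covers points of any Polish space, such as numbers, polygons, power series and smooth functions. It also covers countable sets of these, countable graphs labelled by them, and their orbits under countable groups. The five semitoric invariants have values of this kind. The second kind covers germs of functions, viewed as sequences of restrictions to shrinking neighborhoods.

Our first goal is the following statement.

> *If either restriction on the singularities of a semitoric system is dropped, no countable list of concrete invariants determines the system.*

Two of our families are parametrized by $u\in\mathbb R^{\mathbb N}$, where $\mathbb N=\{1,2,\dots\}$. Put
$$a_j(u)=2+\tanh u_j\in(1,3),\qquad r_j=\exp(-4^j),$$
$$\mathcal S=\{w\in\mathbb R^{\mathbb N}: w_j=O(r_j^k)\text{ for every }k\}.$$
The next lemma is proved in Section 8.

**Lemma 2.3.** *Let $u\mapsto F_u\in\mathcal C$ be continuous. Suppose that $F_u$ and $F_{u'}$ are strictly isomorphic whenever $u'-u\in\mathcal S$. Then each concrete invariant takes equivalent values on a comeager set of parameters.*

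Throughout, $\mathbb T^2=\mathbb R^2/(2\pi\mathbb Z)^2$ carries the form $dx\wedge dy$, and $X_g=\partial_yg\,\partial_x-\partial_xg\,\partial_y$. On a product $S^2\times\Sigma$, the function $J=s\in[-1,1]$ is the height on the first factor. We fix a smooth function $\gamma$ supported in $(3/4,5/4)$ with $\gamma(1)=1$.

## 3. Analytic moduli

### 3.1. Two saddles

Let $f(s)=e^{-1/s^2}$, with $f(0)=0$, and put
$$K_s(x,y)=\cos x+(1+f(s))\cos y,\qquad \alpha_u(s)=\sum_j a_j(u)\,2^{-j^2}\gamma(2^js).$$
The function $\alpha_u$ is smooth, flat at $0$, and zero near $s=\pm1$. It depends continuously on $u$. On $S^2\times\mathbb T^2$ define
$$H_u=K_s(x+\alpha_u(s),\,y).$$
Every $K_s$ is a Morse function, so $(J,H_u)$ is non-degenerate. The two saddle values are $\pm f(s)$.

**Lemma 3.1.** *If $u'-u\in\mathcal S$, then $(J,H_u)$ and $(J,H_{u'})$ are strictly isomorphic.*

*Proof.* Let $\delta=\alpha_{u'}-\alpha_u$. We have $f\ge r_j^2$ on the support of $\gamma(2^js)$. Hence every derivative of $\delta$ is $O(f^m)$ for every $m$.

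Choose a smooth function $\sigma$ equal to $1$ on $(-\infty,-1/2]$ and to $0$ on $[1/2,\infty)$. For $s\ne0$ and $0\le y\le\pi$ put
$$Y_s(x,y)=\pi\,\sigma\big(K_s(x,y)/f(s)\big).$$
Since $K_s(x,0)\ge f(s)$ and $K_s(x,\pi)\le-f(s)$, this equals $0$ near $y=0$ and $\pi$ near $y=\pi$. It therefore extends smoothly to an odd function of $y$ with $Y_s(x,y+2\pi)=Y_s(x,y)+2\pi$. Locally $Y_s$ is a function of $K_s$. Each of its derivatives in $(s,x,y)$ is $O(f^{-m})$ for some $m$.

It follows that $G=\delta(s)(Y_s-y)$, extended by zero at $s=0$, is a smooth function on $S^2\times\mathbb T^2$. It commutes with $J$ and satisfies $X_GK_s=-\delta\,\partial_xK_s$.

Let $H^t$ and $G^t$ be obtained from $K_s$ and $G$ by substituting $x+\alpha_u(s)+t\delta(s)$ for $x$. Then $\partial_tH^t+X_{G^t}H^t=0$. The time-one map $\varphi$ of $G^t$ thus preserves $J$ and satisfies $H_{u'}\circ\varphi=H_u$. ∎

**Remark 3.2.** The same proof shows that *any* two members of the family are strictly isomorphic on the complement of $J^{-1}(0)$. Along $J^{-1}(0)$ they have the same Taylor expansion. In particular they share their image, their bifurcation diagram and their action variables.

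### 3.2. One degenerate orbit

Let $(J,H)$ be any semitoric system. On a saturated neighborhood of a regular fiber choose actions $s,y$ vanishing on that fiber, with conjugate angles $\theta,x$, such that $J$ depends only on $s$. Then $H=\Lambda(s,y)$ with $\partial_y\Lambda\ne0$. Write $p=(s,x,y)$, let $O$ be the orbit $\{p=0\}$, and fix a small $\rho>0$.

Let $\beta$ be a smooth nondecreasing function on $[0,\infty)$ which vanishes to infinite order at $0$, is positive elsewhere, and equals $1$ on $[\rho^2,\infty)$. The function $Y(p)=y\,\beta(|p|^2)$ is flat at $0$, equals $y$ for $|p|\ge\rho$, and has $\partial_yY>0$ for $p\ne0$.

Let $c(s,y)$ be a cutoff equal to $1$ for $|(s,y)|\le1/4$ and supported in $|(s,y)|<1/2$. Put $G=-\epsilon\gamma(x)c(s,y)$, where $\epsilon>0$ and $3\epsilon|\gamma'|<1/4$. For $a\in[1,3]$, the time-$a$ map of $G$ takes the $x$-axis to the curve
$$L_a=\{s=0,\ y=a\epsilon\gamma'(x)\}.$$

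The functions $G_j(p)=(\rho r_j)^2G(p/\rho r_j)$ are supported in the disjoint shells $\rho r_j/2<|p|<2\rho r_j$. Let $\psi_u$ act on $p$ as the time-$a_j(u)$ map of $G_j$ in the $j$-th shell, and as the identity elsewhere. Define
$$\widetilde H_u=\Lambda\big(s,\ Y\circ\psi_u^{-1}\big)$$
for $|p|\le\rho$, and $\widetilde H_u=H$ elsewhere.

The $k$-th derivatives of $\psi_u^{-1}$ are $O(|p|^{-k})$ uniformly in $u$, and $Y$ is flat. So $\widetilde H_u$ is smooth and depends continuously on $u$. The system $(J,\widetilde H_u)$ has connected fibers, and its only new singular points are those of $O$.

**Lemma 3.3.** *If $u'-u\in\mathcal S$, then $(J,\widetilde H_u)$ and $(J,\widetilde H_{u'})$ are strictly isomorphic.*

*Proof.* We have $\|G_j\|_{C^k}=O(r_j^{2-k})$, so $\sum_j(a_j(u')-a_j(u))G_j$ is smooth. Its time-one map preserves $J$ and acts on $p$ by $\psi_{u'}\circ\psi_u^{-1}$. ∎

## 4. Combinatorial moduli

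### 4.1. Linear orders

Given a linear order $\prec$ on $\mathbb N$, put
$$p_n=\sum_{m\prec n}2^{-m-1},\qquad I_n=(p_n,\ p_n+2^{-n-1}).$$
These intervals are disjoint, are ordered by $\prec$, and have dense union in $[0,1/2]$. Let $\zeta\ge0$ be smooth and positive exactly on $(0,1)$. Define
$$f_\prec(s)=\zeta(s-\tfrac12)+\sum_n2^{-n^2}\zeta\big(2^{n+1}(s-p_n)\big),$$
$$F_\prec=\big(J,\ \cos x+(1+f_\prec(s))\cos y\big).$$
This is a non-degenerate system on $S^2\times\mathbb T^2$, depending continuously on $\prec$.

**Lemma 4.1.** *Isomorphic orders give topologically equivalent systems.*

*Proof.* An isomorphism of orders, extended affinely on each $I_n$, yields a homeomorphism of $[-1,1]$ matching the zero sets of the two functions. Lift it to $S^2$. It remains to match the foliations defined by $\cos x+(1+a)\cos y$ and $\cos x+(1+b)\cos y$, continuously in $(a,b)\in(0,\infty)^2\cup\{(0,0)\}$.

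In the square with coordinates $(\cos x,\cos y)$, the level sets are segments. Let $\lambda$ be the piecewise affine map sending $-2-a,-a,a,2+a$ to $-2-b,-b,b,2+b$. Map the segment of level $c$ for the first function affinely onto the segment of level $\lambda(c)$ for the second.

This homeomorphism preserves each side of the square, so it lifts to $\mathbb T^2$ by reflection. It is continuous in $(a,b)$ and tends to the identity as $(a,b)\to(0,0)$. ∎

### 4.2. Trees

A *tree* is a nonempty set of finite sequences of nonnegative integers that is closed under initial segments. It is *ill-founded* if it has an infinite branch. We attach to each tree two functions on a disc. Below, $C^k$ norms are defined using operator norms, so they are unchanged by Euclidean motions.

**The block.** For each $P\ge3$ there is a smooth function $b:\mathbb R^2\to[0,1]$, invariant under rotation by $2\pi/P$, with the following properties.

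- **(B1)** The set $\{b>0\}$ is the open unit disc. On $1/2\le|z|<1$, the function $b$ is radial with negative derivative.
- **(B2)** The disc $|z|<1/2$ contains $P$ disjoint closed round discs, the *holes*, which the rotation permutes cyclically. On each hole, $b$ is radial about the center and nonincreasing. It is constant on the concentric disc of half the radius, and has negative derivative at the boundary.
- **(B3)** The critical points in the open unit disc outside the holes are a non-degenerate minimum at $0$ and $P$ non-degenerate saddles. The saddles lie on one leaf, the *necklace*. This is a cyclic chain of $P$ closed curves, the *beads*, each surrounding one hole and touching the next bead at a saddle.

To construct $b$, take the pendulum Hamiltonian $\cos P\theta-\xi^2$ on the annulus where it is at least $-2$. Its separatrix is a necklace. Embed this annulus equivariantly in $0<|z|<1/2$, so that the level curves near its boundary and near each maximum become round concentric circles. Complete the foliation with circles centered at $0$, and take small discs around the maxima as holes. Finally assign values to the leaves monotonically in each complementary region of the necklace, keeping an affine function of the Hamiltonian near the necklace.

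**Scales and twists.** For each word $t$ in the letters $0,1,2$ we choose, by induction on its length $|t|$, a radius $\rho_t$ and an even integer $N_t\ge2$. Start with $\rho_\emptyset=1$.

Let $\Delta_t$ be the disc $|z|\le\rho_t$ and $R_t$ the rotation by $2\pi/N_t$. Fix a smooth function $\mu$ equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$, and put
$$\tau_t(z)=\exp\big(2\pi i\,\mu(|z|/\rho_t)/N_t\big)\,z .$$
This map preserves area. Choose $N_t$ different from all previous choices, and so large that
$$\|\tau_t-\mathrm{id}\|_{C^{|t|+2}}<2^{-|t|}.$$

Let $b_t$ be the block with $3N_t$ holes, rescaled to $\Delta_t$, and let $\Gamma_t$ be its necklace. Let $\rho_{t0}=\rho_{t1}=\rho_{t2}$ be the radius of its holes. Label the hole in cyclic position $3m+i$ by $(m,i)$, where $m\in\mathbb Z/N_t$ and $i\in\{0,1,2\}$. Choose Euclidean motions $g_{t,m,i}=R_t^m\circ g_{t,0,i}$ taking $\Delta_{ti}$ onto the hole $(m,i)$.

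**Lemma 4.2.** *For $2\le k\le|t|+2$ there is an area-preserving diffeomorphism $\psi=\psi_{t,k}$, commuting with $R_t$ and supported in $|z|<\rho_t/2$ away from the holes, such that:*

*(a) $\|\tau_t^d\circ\psi^{\pm1}-\mathrm{id}\|_{C^k}<2^{-|t|}$ for $d=0,1$;*

*(b) if a diffeomorphism $\varphi$ of a neighborhood of $\Gamma_t$ maps $\Gamma_t$ onto $\psi(\Gamma_t)$, then some derivative of $\varphi$ or $\varphi^{-1}$, of order between $1$ and $k+1$, has norm greater than $|t|$ somewhere on these curves.*

*Proof.* Near a regular point of $\Gamma_t$ take area-preserving coordinates $(x,y)$ in which $\Gamma_t=\{y=0\}$. Let $c$ be a cutoff with small support, equal to $1$ near this point. Let $\psi$ be the time-one map of the sum of the $R_t$-translates of
$$\nu^{-k-3/2}\,c(x,y)\cos\nu x .$$
The Hamiltonian vector field has $C^k$ norm $O(\nu^{-1/2})$, so (a) holds for large $\nu$.

Over a fixed interval, $\psi(\Gamma_t)$ contains the graph $y=\nu^{-k-1/2}\sin\nu x$. If (b) failed, this graph would have a parametrization $(X,Y)$ with derivatives up to order $k+1$ bounded above, and speed bounded below, independently of $\nu$. The slope is at most $1$, so $|X'|$ would be bounded below. Then $Y\circ X^{-1}$ would have a uniformly bounded $(k+1)$-st derivative. That derivative reaches $\nu^{1/2}$, so (b) holds for large $\nu$. ∎

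Choose $\epsilon_t>0$ so that $\|\epsilon_t\,b_t\circ\psi_{t,k}^{-e}\|_{C^{|t|}}\le2^{-|t|}$ for all these $k$ and for $e\in\{0,1\}$. None of the choices so far involves a tree.

**The functions.** Let $T$ be a tree. Write a binary word as $t=0^{n_1}1\,0^{n_2}1\cdots0^{n_l}1\,0^n$, and put
$$\kappa(t)=2+\max\{i\le l:(n_1,\dots,n_i)\in T\}.$$
Put $\kappa(t)=2$ if $t$ contains the letter $2$. Along an infinite binary word $\xi$, the values $\kappa(\xi|j)$ on its initial segments are nondecreasing. Moreover
$$T\text{ is ill-founded}\iff\kappa(\xi|j)\to\infty\text{ for some }\xi\in\{0,1\}^{\mathbb N}.\tag{4.1}$$

Let $\psi_t=\psi_{t,\kappa(t)}$. For $e\in\{0,1\}$ define $h_t^e$ recursively, reading upper indices of $h$ modulo $2$:
$$h_t^e=\epsilon_t\,b_t\circ\psi_t^{-e}+\sum_{m\in\mathbb Z/N_t}\Big(h_{t0}^{m+e}\circ g_{t,m,0}^{-1}+h_{t1}^{m}\circ g_{t,m,1}^{-1}+h_{t2}^{0}\circ g_{t,m,2}^{-1}\Big).\tag{4.2}$$

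Expanding (4.2) expresses $h^e:=h^e_\emptyset$ as a series. Each term is supported in a disc, which we call a *cell*. A cell has a *type* $t$ and a *parity* $e$. The terms with $|t|=j$ have disjoint supports and $C^j$ norm at most $2^{-j}$. So $h^e$ is smooth and depends continuously on $T$.

The points lying in infinitely many cells form a Cantor set $C$ of measure zero. On any cell, the terms coming from larger cells add up to a radial nonincreasing function, which is constant on the inner half. By (B1)–(B3), $h^e$ is therefore a Morse function on the open disc minus $C$. Its leaves in the open disc are points, smooth circles, and one necklace for each cell.

**Proposition 4.3.** *Let $k\ge1$ and $\xi\in\{0,1\}^{\mathbb N}$, and suppose $\kappa(\xi|j)\ge k+1$ for large $j$. Then $h^1\circ\varphi=h^0$ for an area-preserving $C^k$ diffeomorphism $\varphi$ which is supported in the unit disc and preserves each circle $|z|=\mathrm{const}\ge1/2$. If $\kappa(\xi|j)\to\infty$, then $\varphi$ is smooth.*

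*Proof.* Let $d,e\in\{0,1\}$, and compare $h_t^{1-e}\circ\tau_t^d\circ\psi_t^{1-2e}$ with $h_t^e$. The first terms in (4.2) agree, because $\tau_t$ preserves $b_t$ and commutes with $\psi_t$. On the holes, the map $\tau_t^d\circ\psi_t^{1-2e}$ is $R_t^d$. The parities found in the holes are thus:

| hole | $h_t^{1-e}\circ\tau_t^d\circ\psi_t^{1-2e}$ | $h_t^e$ |
|---|---|---|
| $(m,0)$ | $m+d+1-e$ | $m+e$ |
| $(m,1)$ | $m+d$ | $m$ |
| $(m,2)$ | $0$ | $0$ |

They differ exactly in the holes of type $td$. The terms coming from larger cells are unaffected.

We can therefore define maps $\Phi_j$ inductively. The map $\Phi_j$ is supported in the cells of type $t=\xi|j$, and equals a copy of $\tau_t^{\xi_{j+1}}\circ\psi_t^{\pm1}$ in each of them. With $P_j=\Phi_0\circ\dots\circ\Phi_j$, the function $h^1\circ P_j$ is obtained from $h^0$ by replacing each summand $h^e_{\xi|(j+1)}$ with $h^{1-e}_{\xi|(j+1)}$. In particular $h^1\circ P_j\to h^0$ uniformly.

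For large $j$, Lemma 4.2(a) gives $\|\Phi_j-\mathrm{id}\|_{C^{k+1}}\le2^{-j}$. By the chain rule,
$$\|DP_j\|_{C^k}\le(1+c_k2^{-j})\|DP_{j-1}\|_{C^k},\qquad \|P_j-P_{j-1}\|_{C^k}\le c_k2^{-j}\|DP_{j-1}\|_{C^k}.$$
So $P_j$ converges in $C^k$ to a map $\varphi$, which does not depend on $k$. It has Jacobian $1$ and is the identity outside the disc, so it is a diffeomorphism. On $|z|\ge1/2$ it equals $\tau_\emptyset^{\xi_1}$. ∎

Identify the unit disc with a polar cap of $S^2$, preserving area and rotations. Let $b_*$ be a rotation-invariant function on $S^2$ which is constant on $|z|\le1/2$ and then decreases, without critical points, to a non-degenerate minimum at the opposite pole. On $S^2\times S^2$ put
$$F^e_T=(J,\ h^e+b_*),\qquad e=0,1,$$
where the second component depends only on the second factor. These systems are non-degenerate outside $S^2\times C$. The map $\varphi$ of Proposition 4.3 preserves $b_*$, so
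$$F_T^1\circ(\mathrm{id}\times\varphi)=F_T^0.\tag{4.3}$$

## 5. Dynamical moduli

The zero set of $\cos x+\cos y$ in $\mathbb T^2$ is a graph with two vertices and four edges. Add $0$, $1$, $2$ and $3$ small curls to these edges. The resulting graph is the zero set of a Morse function with exactly one critical point in each complementary disc.

Approximate this function in $C^2$ by a trigonometric polynomial $W$ with the same 1-jets at the saddles. Then $\Gamma=W^{-1}(0)$ is isotopic to the curled graph. Direct its edges by $X_W$. The directed graph $\Gamma$ has no nontrivial automorphism, because the four directed chains between the two original vertices have different lengths.

Let $v=(1,\sqrt2)$ and $\ell(x,y)=\sqrt2x-y$. Then $\ell(v)=0$, $X_\ell=-v$ and $\ell(X_W)=dW(v)$.

Let $Q$ be a closed connected symplectic manifold, and let $h\in C^\infty(Q)$ have Hamiltonian flow $\phi_h^t$. On $Q\times\mathbb T^2$ define
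$$\widehat h(q,w)=W\big(w+h(q)v\big).$$
This is a Morse–Bott function, and it is real-analytic when $h$ is. Put $z=w+h(q)v$. The flow of $\widehat h$ conserves $h$, and so it is given by
$$\dot z=X_W(z),\qquad q(t)=\phi_h^{\,\ell(z(t))-\ell(z(0))}\big(q(0)\big),\tag{5.1}$$
where the path $z(t)$ is lifted to $\mathbb R^2$.

**Lemma 5.1.** *The function $\widehat h$ is a component of an integrable system.*

*Proof.* By Fomenko's theorem [7], every closed symplectic manifold carries a smooth integrable system. Let $(g_1,\dots,g_n)$ be one on $Q$.

Lift each component of $\mathbb T^2\setminus\Gamma$ to a bounded disc in $\mathbb R^2$, and put $q'=\phi_h^{-\ell(z)}(q)$ there. The map $(q,w)\mapsto(q',z)$ is symplectic, being the time-one map of $-h(q)\ell(w)$. So the functions
$$W(z),\qquad e^{-1/W(z)^2}g_i(q')\quad(1\le i\le n)$$
commute and are independent almost everywhere. Each derivative of $g_i(q')$ is bounded, so the last $n$ functions extend smoothly by zero across $z\in\Gamma$. ∎

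## 6. Main Theorem: Statement

**Theorem 6.1.**

*(i) Let $\mathcal C$ be the class of non-degenerate systems $(J,H)$ on $S^2\times\mathbb T^2$. Given countably many concrete invariants on $\mathcal C$, there are uncountably many pairwise non-isomorphic systems in $\mathcal C$ on which all these invariants agree.*

*(ii) Let $(J,H_0)$ be any semitoric system. The conclusion of (i) also holds for the class of systems $(J,H)$ with connected fibers that agree with $(J,H_0)$ near its singular points and have exactly one further singular $S^1$-orbit.*

*(iii) Topological equivalence is not a Borel relation on the class in (i).*

*(iv) Among systems $(J,H)$ on $S^2\times S^2$, no relation lying between strict isomorphism and smooth equivalence is Borel, and isomorphism is complete analytic. The pairs witnessing this can be chosen strictly isomorphic in class $C^k$ for every finite $k$.*

*(v) Let $h,h'$ be arbitrary Hamiltonians on a closed connected symplectic manifold $Q$. Their flows are topologically, smoothly or symplectically conjugate if and only if the same is true of the integrable flows of $\widehat h$ and $\widehat{h'}$.*

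The preimage of a Borel relation under a Borel map is Borel. Parts (iii) and (iv) therefore exclude every complete Borel invariant whose values are compared by a Borel relation, concrete or not. Part (v) says that classifying integrable flows with $n+1$ degrees of freedom is at least as hard as classifying all Hamiltonian flows with $n$ degrees of freedom.

## 7. Proof of Main Theorem

The preceding sections produced equivalences within each family. We now show that there are few others, taking the five parts in order.

### Step 1: two saddles

**Claim 7.1.** *If $(J,H_u)$ and $(J,H_{u'})$ are isomorphic, then the sequence $a_j(u')/a_j(u)$ converges.*

An isomorphism $\varphi$ preserves $J$, so it commutes with the circle action. For $|s|<1$ it has the form
$$\varphi(s,\theta,z)=\big(s,\ \theta+g_s(z),\ \varphi_s(z)\big),$$
where $g_s$ is circle-valued and $\varphi_s$ preserves the area form $\omega_0$ of $\mathbb T^2$.

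Lift $\varphi_s$ to $\mathbb R^2$ continuously in $s$, and let $A\in\mathrm{SL}(2,\mathbb Z)$ be its action on homology. For any lift $\chi$ with this action, let $m(\chi)\in\mathbb R^2$ be the mean of the periodic map $\chi-A$.

We first observe that $m(\varphi_s)$ is affine in $s$. Its derivative is the mean of $V_s=\partial_s\varphi_s\circ\varphi_s^{-1}$, which is determined by the cohomology class of $\iota_{V_s}\omega_0$. Since $\varphi$ is symplectic, $\varphi_s^*(\iota_{V_s}\omega_0)=\pm dg_s$. The class of $dg_s$ is independent of $s$, because its periods lie in $2\pi\mathbb Z$.

Now let $e_1=(1,0)$ and put
$$\chi_s(z)=\varphi_s\big(z-\alpha_u(s)e_1\big)+\alpha_{u'}(s)e_1 .$$
For some fixed vector $c$ we have
$$m(\chi_s)-m(\chi_0)=sc+\alpha_{u'}(s)e_1-\alpha_u(s)Ae_1.\tag{7.1}$$
On $\mathbb T^2$, the map $\chi_s$ preserves area and permutes the leaves of $K_s$.

Consider the discs $D^\pm=\{\pm K_s>f(s)\}$. They are the only components of the complement of the saddle leaves that contain a one-point leaf, so $\chi_s$ permutes them. They differ by the translation $(\pi,\pi)$. Each of their lifts to $\mathbb R^2$ is centrally symmetric about a point of $\pi\mathbb Z^2$.

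The complement of $D^+\cup D^-$ is contained in $\{|K_0|\le2f(s)\}$, and
$$K_0=2\cos\frac{x+y}2\cos\frac{x-y}2 .$$
So this complement has area $O(\sqrt f)$, and each disc has area $|D^+|=2\pi^2+O(\sqrt f)$.

Since $\chi_s$ preserves area, its mean over a lifted disc is the center of the image disc. The integral of $\chi_s-A$ over $D^+\cup D^-$ therefore lies in $|D^+|\,\pi\mathbb Z^2$. Also, $\chi_s-A$ is uniformly bounded for $|s|\le1/2$. Hence
$$\operatorname{dist}\big(m(\chi_s),\ \tfrac\pi2\mathbb Z^2\big)=O\big(\sqrt{f(s)}\big).$$

By continuity, (7.1) is $O(\sqrt f)$ as $s\to0$. The functions $\alpha_u$ and $\alpha_{u'}$ are flat, so $c=0$. Set $s=2^{-j}$ and divide by $2^{-j^2}$. This gives
$$a_j(u')e_1-a_j(u)Ae_1=O\big(2^{j^2}e^{-4^j/2}\big)\longrightarrow0,$$
which proves the claim.

Convergence of $a_j(u')/a_j(u)$ is an equivalence relation on $\mathbb R^{\mathbb N}$, and its classes are meager. Indeed, fix $u$. For comeagerly many $u'$, the ratio has $1$ as a limit point and is also infinitely often at distance more than $1/6$ from $1$.

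By Lemmas 2.3 and 3.1, the given invariants all agree on one comeager set. This set meets uncountably many meager classes. Choosing one point in each proves (i).

### Step 2: one degenerate orbit

**Claim 7.2.** *If $(J,\widetilde H_u)$ and $(J,\widetilde H_{u'})$ are smoothly equivalent, then $a_j(u')/a_j(u)$ converges.*

The leaf through $O$ is the product of the $\theta$-circle with the curve
$$s=0,\qquad y=\sum_ja_j(u)\,\epsilon\rho r_j\,\gamma'(x/\rho r_j).$$
The slope of this curve has no limit at $0$, so the leaf fails to be $C^1$ along $O$. All other non-smooth points of leaves are focus-focus points, which are isolated. A smooth equivalence $\varphi$ thus preserves $O$. Its differential at a chosen point of $O$ induces a linear automorphism $B$ of the normal space $\mathbb R^3$.

Take a subsequence along which $a_j(u)\to a$ and $a_j(u')\to a'$. Magnify by $1/\rho r_j$ around the chosen point and around its image. Since $r_{j+1}/r_j\to0$, the two leaves converge on compact sets to $\mathbb R\times L_a$ and $\mathbb R\times L_{a'}$, while $\varphi$ converges to its differential. Hence $B(L_a)=L_{a'}$.

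It follows that $B$ preserves the $x$-axis and the plane $s=0$. On this plane it multiplies $y$ by a constant $\lambda$. Comparing the maxima of $|y|$ on the two curves gives $a'=|\lambda|a$. Since $\lambda$ is independent of the subsequence, the claim follows.

Part (ii) now follows from Lemmas 2.3 and 3.3, as at the end of Step 1.

### Step 3: linear orders

The points where a leaf of $F_\prec$ is not a topological manifold form the two spheres $S^2\times\{(\pi,0)\}$ and $S^2\times\{(0,\pi)\}$. The leaves cut each sphere in the level sets of $s$. The leaf through one of these level sets meets the other sphere exactly when $f_\prec(s)=0$.

A topological equivalence between $F_\prec$ and $F_{\prec'}$ therefore induces a homeomorphism of $[-1,1]$ taking $\{f_\prec>0\}$ onto $\{f_{\prec'}>0\}$. Both sets contain $1$ and neither contains $-1$, so the homeomorphism is increasing. Its action on the intervals $I_n$ is an isomorphism of the orders.

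With Lemma 4.1, this reduces isomorphism of linear orders on $\mathbb N$ continuously to topological equivalence. The former relation is not Borel [10], which proves (iii).

### Step 4: trees

**Claim 7.3.** *If $F^0_T$ and $F^1_T$ are smoothly equivalent, then $T$ is ill-founded.*

Let $E\subset S^2$ be the set of one-point leaves of $h^e+b_*$. It is the union of $C$ with a countable set, and it is closed and totally disconnected. Its complement is therefore connected and dense. The leaves of $F^e_T$ that are circles or necklaces fill the set
$$\big(\{\text{poles}\}\times(S^2\setminus E)\big)\ \sqcup\ \big((S^2\setminus\{\text{poles}\})\times E\big).$$
Both pieces are relatively closed. The components containing necklaces thus have the two spheres $\{\text{pole}\}\times S^2$ as their closures. So a smooth equivalence restricts to a diffeomorphism $\varphi$ of $S^2$ taking the leaves of $h^0+b_*$ onto those of $h^1+b_*$.

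The numbers $N_t$ are distinct, so $\varphi$ preserves the type of each necklace. It maps beads to beads and preserves their adjacency. Each bead is joined by an annulus of circular leaves to the necklace of the cell it surrounds, and $\varphi$ preserves this relation too.

Call a cell *mismatched* if $\varphi$ maps its necklace to that of a cell of the opposite parity. The initial cell is mismatched. Suppose a cell of type $t$ and parity $e$ is mismatched. Its adjacent beads $(0,0)$ and $(0,1)$ go to adjacent beads surrounding cells of types $t0$ and $t1$. These must be $(d,0)$ and $(d,1)$ for some $d$. By (4.2), the parities change as follows:
$$e\longmapsto d+e+1\quad\text{in type }t0,\qquad\qquad 0\longmapsto d\quad\text{in type }t1.$$
One of these two smaller cells is mismatched, whatever the parity of $d$.

By induction there is $\xi\in\{0,1\}^{\mathbb N}$ with a mismatched cell of type $t=\xi|j$ for every $j$. In that cell, up to Euclidean motions, $\varphi$ or $\varphi^{-1}$ maps $\Gamma_t$ onto $\psi_t(\Gamma_t)$. By Lemma 4.2(b), some derivative of $\varphi^{\pm1}$ of order at most $\kappa(\xi|j)+1$ exceeds $j$ there.

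All necklaces lie in a compact part of the polar cap, so the derivatives of $\varphi^{\pm1}$ of each fixed order are uniformly bounded on them. Hence $\kappa(\xi|j)\to\infty$, and the claim follows from (4.1).

Conversely, if $T$ is ill-founded, the two systems are strictly isomorphic by (4.1), Proposition 4.3 and (4.3). So for any relation between strict isomorphism and smooth equivalence, its preimage under the continuous map $T\mapsto(F_T^0,F_T^1)$ is the set of ill-founded trees. This set is complete analytic, and hence not Borel [15, Theorem 27.1]. Isomorphism is analytic, being the projection of a Borel set of tuples $(F,F',\varphi,\eta)$. It is therefore complete analytic.

Finally, replace $T$ by its union with the well-founded tree of sequences $(n_1,\dots,n_l)$ with $l\le n_1$. This is a continuous operation and does not affect ill-foundedness. The new tree has nodes of every length, so for each finite $k$ Proposition 4.3 applies to some $\xi$. This proves (iv).

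### Step 5: flows

We use the coordinates $(q,z)$ of Section 5. If $g$ conjugates the flow of $h$ to that of $h'$, then $(q,z)\mapsto(g(q),z)$ conjugates the flows (5.1). If $g$ is symplectic, then $h'\circ g-h$ is a constant $c$. The conjugacy is then $(q,w)\mapsto(g(q),w-cv)$, which is symplectic.

Conversely, let $\Phi$ conjugate the flow of $\widehat h$ to that of $\widehat{h'}$. By (5.1), the points that are neither fixed nor periodic are those for which $z$ lies in an open edge of $\Gamma$. So $\Phi$ induces an automorphism of the directed graph $\Gamma$, which must be trivial. For each vertex $p$, it restricts to a homeomorphism $g_p$ of $\{z=p\}\cong Q$.

Let $\mathsf e$ be an edge from $p$ to $p'$, and put $\tau=\int_{\mathsf e}d\ell$. The trajectories over $\mathsf e$ join $(q,p)$ to $(\phi_h^\tau(q),p')$, for all $q\in Q$. Therefore
$$g_{p'}\circ\phi_h^\tau=\phi_{h'}^\tau\circ g_p .$$
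The cycles of $\Gamma$ generate $H_1(\mathbb T^2;\mathbb Z)$. Composing along them, we find that $g_p$ conjugates $\phi_h^\tau$ to $\phi_{h'}^\tau$ for all $\tau\in2\pi(\mathbb Z+\sqrt2\,\mathbb Z)$. By density this holds for all real $\tau$.

The set $\{z=p\}=\{w=p-h(q)v\}$ projects symplectomorphically onto $Q$. So $g_p$ is smooth or symplectic whenever $\Phi$ is. This proves (v), and the theorem. ∎

## 8. Proof of Lemma 2.3

The space $\mathcal S$, with the norms $\sup_j|w_j|r_j^{-k}$, is a separable Fréchet space. It acts continuously on $\mathbb R^{\mathbb N}$ by translations, with dense and meager orbits. Let $\Theta(u)$ be the value of the invariant on $F_u$.

*Countable structures.* The local orbit of $u$, for neighborhoods $U$ of $u$ and $V$ of $0\in\mathcal S$, consists of the points reached from $u$ by steps in $V$ without leaving $U$. If $U$ is open and convex, subdividing segments shows that the local orbit is $(u+\mathcal S)\cap U$, which is dense in $U$.

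A continuous Polish group action with dense meager orbits and somewhere dense local orbits is called turbulent. Hjorth's theorem [13, Theorem 3.18] states that, for such an action, a Borel map sending each orbit into one isomorphism class of countable structures sends a comeager set into one class. This is the required conclusion.

*Sequences.* This case is contained in work of Kanovei and Reeken [14], and we include a direct proof. Let $\Xi_n=(\Theta_m)_{m\ge n}$. The Borel sets
$$\{(u,w):\Xi_n(u+w)=\Xi_n(u)\}$$
cover $\mathbb R^{\mathbb N}\times\mathcal S$, so one of them is comeager in a nonempty open box $U\times V$. Write $\Xi=\Xi_n$ for this $n$. After shrinking $V$, choose a nonempty convex open set $U'$ with $U'-V\subset U$.

By the Kuratowski–Ulam theorem, there is a comeager subset $V_0\subset V$ such that each $v\in V_0$ satisfies $\Xi(u+v)=\Xi(u)$ for generic $u\in U$. Every sufficiently small $w\in\mathcal S$ is a difference $v-v'$ of elements of $V_0$. For such $w$ and generic $u\in U'$,
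$$\Xi(u+w)=\Xi(u-v')=\Xi(u).$$
Subdividing segments, we obtain $\Xi(u+w)=\Xi(u)$ for every $w\in\mathcal S$ and generic $u\in U'\cap(U'-w)$.

Since $\mathcal S$ is dense, the preimage under $\Xi$ of each open set is meager or comeager in $U'$. Using a countable basis, we conclude that $\Xi$ is constant on a comeager subset of $U'$. The translates of this subset by a countable dense subset of $\mathcal S$ have comeager union in $\mathbb R^{\mathbb N}$. On that union, all values of $\Theta$ are eventually equal. ∎
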